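\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\dbD{\mathbb{D}}\def\dbE{\mathbb{E}}\def\dbL{\mathbb{L}}
\def\dbP{\mathbb{P}}\def\dbQ{\mathbb{Q}}\def\dbR{\mathbb{R}}
\def\cA{\mathcal{A}}\def\cF{\mathcal{F}}\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}\def\cW{\mathcal{W}}
\def\bS{\mathbf{S}}\def\bQ{\mathbf{Q}}\def\1{\mathbf{1}}
\def\e{\varepsilon}\def\f{\varphi}\def\si{\sigma}\def\pa{\partial}
\def\ol{\overline}\def\ul{\underline}

\title{\bf An elementary proof of comparison\\ for obstacle problems on Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

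\begin{document}
\maketitle

\begin{abstract}
Talbi, Touzi \& Zhang \cite{TTZ2} identified the value function of mean field optimal stopping as the unique viscosity solution of an obstacle equation on Wasserstein space. We give a short proof of this result. Our comparison argument tests the equation only against functions of time and of the surviving mass. It needs no mollification and no regularity theory, and it removes the additional assumptions on the coefficients made in the original comparison theorem.
\end{abstract}

\noindent{\bf MSC2020.} 60G40, 49L25, 35Q89, 49N80.

\medskip
\noindent{\bf Keywords.} Mean field optimal stopping, viscosity solutions, comparison principle.

\section{Introduction}

In the mean field optimal stopping problem of Talbi, Touzi \& Zhang \cite{TTZ1}, a planner freezes the particles of a McKean--Vlasov diffusion so as to maximize a function of their law. The same authors showed in \cite{TTZ2} that the value function $V$ is a viscosity solution of an obstacle equation, and that it lies above every subsolution and below every supersolution. The aim of this paper is to give an elementary proof of this characterization.

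The notion of solution in \cite{TTZ2} comes from Wu \& Zhang \cite{WZ}: a test function has to touch only on the set of laws that can be reached from the current one. To compare $V$ with a supersolution, \cite{TTZ2} builds test functions from classical solutions of approximating linear equations on Wasserstein space. This relies on the mollifier of Mou \& Zhang \cite{MZ} and on the regularity theory of Buckdahn, Li, Peng \& Rainer \cite{BLPR}. It requires a smooth volatility, a $\cW_1$-Lipschitz drift and $\cW_1$-continuous rewards. The comparison with a subsolution uses another mollification, and requires a uniformly continuous running reward. We know of no other proof, and such assumptions are carried over to \cite{TTZ3}. Recently, Cardaliaguet, Jackson \& Souganidis \cite{CJS} proved comparison for a related problem on the torus, with a controlled drift and a different notion of solution, by doubling variables with a singular penalization.

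Our starting point is that stopping is the only control. Hence \emph{a reachable law which has lost no surviving mass lies on the unstopped flow}. The surviving mass is a linear function of the law, and the generator annihilates it. A large multiple of the lost mass therefore pushes minimum points onto the unstopped flow without contributing to the equation, and the supersolution inequality becomes an inequality in the time variable alone. For subsolutions, the elapsed time and the lost mass together control the oscillation of the running reward, so that an affine test function suffices. Both arguments work under the standing assumption of \cite{TTZ1,TTZ2}. Apart from standard facts on SDEs, we quote only the compactness of the set of controls and dynamic programming, both from \cite{TTZ1}.

Several ingredients are not new. From \cite{TTZ2} we keep the perturbation of a subsolution by a small multiple of time and mass, and the reduction to finitely many stopping dates. Deriving optimality inequalities from viscosity inequalities goes back to Lions \& Souganidis \cite{LS}; see also Bardi \& Capuzzo-Dolcetta \cite[Chapters II and III]{BCD}. Localization by a large penalty is classical, see Crandall, Ishii \& Lions \cite{CIL}.

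We depart from the wording of \cite{TTZ2} on one point. Semicontinuity is defined there through limits from later times only, whereas the proofs use limits from both sides. The one-sided statements have simple counterexamples (Remark \ref{rem-sc}), so we use semicontinuity as those proofs do.

In \S\ref{sect-pb} we recall the problem. The viscosity property and the comparison principle are proved in \S\ref{sect-visc}, and \S\ref{sect-ex} applies them to the mean variance problem. The appendix contains the proofs of two routine lemmas.

\medskip
\noindent{\bf Notations.} For a Polish space $E$, $\cP_2(E)$ is the set of probability measures with finite second moment. Its topology is always that of the Wasserstein distance $\cW_2$. We write $\dbP_Z$ for the law of $Z$ under $\dbP$, $\|\cdot\|$ for the supremum norm, and USC, LSC for upper, lower semicontinuous. We set $\bS:=\dbR^d\times\{0,1\}$, $\bQ_t:=[t,T)\times\cP_2(\bS)$ and $\ol\bQ_t:=[t,T]\times\cP_2(\bS)$. The \emph{surviving mass} of $m\in\cP_2(\bS)$ is
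\[
\ell(m):=m(\dbR^d\times\{1\}).
\]

\section{The stopping problem and its obstacle equation}\label{sect-pb}

\subsection{Formulation}

Fix $T<\infty$, and let $(X,\tau)$ be the coordinates on $\Omega:=C([0,T],\dbR^d)\times(\{-1\}\cup[0,T])$, with the product metric. The value $\tau=-1$ marks a particle that is stopped from the outset. Put
\[
I_s:=\1_{\{s<\tau\}},\qquad I_{s-}:=\1_{\{s\le\tau\}},\qquad Y_s:=(X_s,I_s),\qquad Y_{s-}:=(X_s,I_{s-}).
\]
This is the canonical space of \cite{TTZ1,TTZ2}, with the path $I$ encoded by its jump time. The filtration is $\cF_s:=\sigma(Y_{0-};\,Y_r,\,r\le s)$, and $\cF_{s-}$ is generated by the continuous map $(X_{\cdot\wedge s},\tau\wedge s)$.

The data are functions $b,\si,f$ on $[0,T]\times\dbR^d\times\cP_2(\bS)$, valued respectively in $\dbR^d$, in the nonnegative symmetric matrices and in $\dbR$, and a function $g:\cP_2(\dbR^d)\to\dbR$. We apply $g$ to measures on $\bS$ through their first marginal. The standing assumption of \cite{TTZ2} is our only assumption on the data.

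\begin{assum}\label{assum}
{\rm(i)} The coefficients $b$ and $\si$ are continuous in $t$, and Lipschitz in $(x,m)$ uniformly in $t$.

\noindent{\rm(ii)} The function $f$ is Borel with quadratic growth in $x$, and $F(t,m):=\int f(t,x,m)\,m(dx,1)$ is continuous.

\noindent{\rm(iii)} The function $g$ is USC and locally bounded.
\end{assum}

Let $\cP(t,m)$ be the set of laws $\dbP$ on $\Omega$ under which $X$ is constant on $[0,t]$, $\tau\notin[0,t)$, $\dbP_{Y_{t-}}=m$, and
\begin{equation}\label{sde}
dX_s=I_s\big[b(s,X_s,\dbP_{Y_s})\,ds+\si(s,X_s,\dbP_{Y_s})\,dW_s\big],\qquad s\in[t,T],
\end{equation}
in the sense of the martingale problem for $(\cF_s)$. The value function is
\[
V(t,m):=\sup_{\dbP\in\cP(t,m)}\big\{J_{t,T}(\dbP)+g(\dbP_{X_T})\big\},\qquad\text{where}\quad J_{t,s}(\dbP):=\int_t^sF(r,\dbP_{Y_r})\,dr.
\]
By Lipschitz well-posedness, exactly one $\bar\dbP^{t,m}\in\cP(t,m)$ stops no particle during $[t,T)$. We call the continuous curve $\bar m_s:=\bar\dbP^{t,m}_{Y_{s-}}$, $s\in[t,T]$, the \emph{unstopped flow} from $(t,m)$.

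We use the following facts from \cite[Proposition 2.2, Theorem 2.3 and its proof]{TTZ1}. In the last two, $\dbP\in\cP(t,m)$ and $s\in[t,T]$.
\begin{itemize}
\item[(P1)] The set $\cP(t,m)$ is compact in $\cP_2(\Omega)$, and contains an optimal law.
\item[(P2)] For $\dbQ\in\cP(s,\dbP_{Y_{s-}})$ there is a concatenation $\dbP\otimes_s\dbQ\in\cP(t,m)$. It agrees with $\dbP$ on $\cF_{s-}$, and gives $(Y_r)_{r\ge s}$ the same law as $\dbQ$ does.
\item[(P3)] We have $V(t,m)\ge J_{t,s}(\dbP)+V(s,\dbP_{Y_s})$. Equality holds for optimal $\dbP$, since $\dbP$ restarted from $Y_s$ belongs to $\cP(s,\dbP_{Y_s})$.
\end{itemize}

\subsection{Differential calculus}

A linear derivative of $\f:\ol\bQ_t\to\dbR$ is a continuous function $\delta_m\f(s,m,x,i)$, of quadratic growth in $x$ locally uniformly in $(s,m)$, such that
\[
\f(s,m')-\f(s,m)=\int_0^1\!\!\int_\bS\delta_m\f\big(s,\lambda m'+(1-\lambda)m,y\big)\,(m'-m)(dy)\,d\lambda .
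\]
Write $\delta_m\f_i:=\delta_m\f(\cdot,i)$. We say that $\f\in C^{1,2}_2(\ol\bQ_t)$ if $\pa_t\f$, $\delta_m\f$, $\pa_x\delta_m\f_1$ and $\pa^2_{xx}\delta_m\f_1$ exist and are continuous, the last being bounded in $x$ locally uniformly in $(s,m)$. For such $\f$, set $D_I\f:=\delta_m\f_1-\delta_m\f_0$ and
\[
\dbL\f(s,m):=\pa_t\f(s,m)+\int_{\dbR^d}\Big[b\cdot\pa_x\delta_m\f_1+\tfrac12\operatorname{tr}\big(\si^2\pa^2_{xx}\delta_m\f_1\big)\Big]\,m(dx,1).
\]
The comparison proof involves only the following case, where $h\in C^1$, $k\in\dbR$ and $\delta_m\f=ki$:
\begin{equation}\label{test}
\f(s,\mu)=h(s)+k\,\ell(\mu),\qquad \dbL\f=h',\qquad D_I\f=k.
\end{equation}

For the viscosity property of $V$ we also need a chain rule at the initial time. Let $t<T$, let $\dbP\in\cP(t,m)$ satisfy $\dbP_{Y_t}=m$, and put $\hat m_s:=\dbP_{(X_s,I_t)}$. Then
\begin{equation}\label{chain}
\lim_{s\downarrow t}\frac{\f(s,\hat m_s)-\f(t,m)}{s-t}=\dbL\f(t,m)\qquad\text{for all }\f\in C^{1,2}_2(\ol\bQ_t).
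\end{equation}
Indeed, let $\psi:=\delta_m\f_1(s,\lambda\hat m_s+(1-\lambda)m,\cdot)$. Stopped particles do not move, so the usual It\^o formula gives
\begin{align*}
\f(s,\hat m_s)-\f(s,m)&=\int_0^1\dbE^\dbP\big[I_t\big(\psi(X_s)-\psi(X_t)\big)\big]\,d\lambda\\
&=\int_0^1\dbE^\dbP\!\int_t^sI_r\Big[b\cdot\pa_x\psi+\tfrac12\operatorname{tr}(\si^2\pa^2_{xx}\psi)\Big](r,X_r,\dbP_{Y_r})\,dr\,d\lambda .
\end{align*}
Here the integrands of both $dr$ and $dW_r$ are bounded by $C(1+\|X\|^2)$. So the stochastic integral has mean zero, and \eqref{chain} follows by dominated convergence.

\subsection{The dynamic programming equation}

We write $\mu\preceq m$ if $\mu$ and $m$ have the same first marginal and $\mu(\cdot,1)\le m(\cdot,1)$. If $p$ is the density of $\mu(\cdot,1)$ with respect to $m(\cdot,1)$, one passes from $m$ to $\mu$ by stopping each survivor located at $x$ with probability $1-p(x)$. This coupling shows that
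\begin{equation}\label{mass}
\cW_2^2(\mu,m)\le\ell(m)-\ell(\mu)\qquad\text{whenever }\mu\preceq m.
\end{equation}
By inserting such a random stop at time $s$, we extend (P2) to all $\dbQ\in\cP(s,\mu)$ with $\mu\preceq\dbP_{Y_{s-}}$.

Define
\[
C_u(t,m):=\{\mu\preceq m:\ u(t,\mu)\ge u(t,m)\},\qquad
\dbD_Iu(t,m):=\inf_{x\in\operatorname{Supp}m(\cdot,1)}D_Iu(t,m,x),
\]
and let a lower star denote the usual LSC envelope. The obstacle equation of \cite{TTZ2} reads
\begin{equation}\label{obstacle}
\min\Big\{\min_{\mu\in C_u(t,m)}\big[-(\dbL u+F)(t,\mu)\big],\ (\dbD_Iu)_*(t,m)\Big\}=0\quad\text{on }\bQ_0,
\end{equation}
with terminal condition $u(T,\cdot)=g$.

\section{Viscosity solutions}\label{sect-visc}

\subsection{Definition}

For $0\le\delta\le T-t$, the set reachable from $(t,m)$ within time $\delta$ is
\[
\cN_\delta(t,m):=\big\{(s,\dbP_{Y_{s-}}),\ (s,\dbP_{Y_s}):\ s\in[t,t+\delta],\ \dbP\in\cP(t,m)\big\}.
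\]
We call $u:\ol\bQ_0\to\dbR$ \emph{$\cN$-USC} (resp.\ \emph{$\cN$-LSC}, \emph{$\cN$-continuous}) if its restriction to each set $\cN_{T-t}(t,m)$ is USC (resp.\ LSC, continuous). Let $\ol\cA u(t,m)$ (resp.\ $\ul\cA u(t,m)$) be the set of $\f\in C^{1,2}_2(\ol\bQ_t)$ such that $(t,m)$ maximizes (resp.\ minimizes) $\f-u$ on $\cN_\delta(t,m)$ for some $\delta>0$.

\begin{defn}[\cite{TTZ2}]\label{defn}
{\rm(i)} An $\cN$-LSC function $v$ is a viscosity supersolution of \eqref{obstacle} if, at every $(t,m)\in\bQ_0$,
\[
v(t,m)\ge v(t,\mu)\ \text{ for all }\mu\preceq m,\qquad -(\dbL\f+F)(t,m)\ge0\ \text{ for all }\f\in\ol\cA v(t,m).
\]
{\rm(ii)} An $\cN$-USC function $u$ is a viscosity subsolution of \eqref{obstacle} if, at every $(t,m)\in\bQ_0$ with $C_u(t,m)=\{m\}$,
\[
\min\big\{-(\dbL\f+F),\,(\dbD_I\f)_*\big\}(t,m)\le0\quad\text{for all }\f\in\ul\cA u(t,m).
\]
{\rm(iii)} A viscosity solution is a function with both properties.
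\end{defn}

\begin{rem}\label{rem-sc}
In \cite[\S3.1]{TTZ2}, semicontinuity and envelopes at $(t,m)$ are written with sequences in $\cN_{T-t}(t,m)$ only, hence with times $s\ge t$. A function that is semicontinuous in our sense equals its one-sided envelope, so Definition \ref{defn} agrees with that of \cite{TTZ2} for such functions. The one-sided notions alone are too weak, for two reasons.

(i) Comparison would fail. Take $f=g=0$, so that $V=0$. The functions $\pm\1_{\{t<T\}}$ are continuous in the one-sided sense and vanish at $T$. They satisfy all the viscosity inequalities by \eqref{chain}. The proof in \cite{TTZ2} takes extrema of semicontinuous functions over reachable sets, and so uses semicontinuity in our sense.

(ii) For discontinuous $g$, the one-sided lower envelope of $V$ need not be monotone. Take $d=1$, $b=1$, $\si=f=0$ and $g=\1_{\{\delta_0\}}$. For $t<T$, this envelope is $0$ at $(t,\delta_{(0,1)})$ and $1$ at $(t,\delta_{(0,0)})$. Theorem \ref{thm-exist} is therefore stated with the usual envelope $V_*$. If $g$ is continuous, as in the uniqueness result of \cite{TTZ2}, both envelopes equal $V$.
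\end{rem}

\subsection{Two preliminary results}

The next two lemmas concern only the dynamics, and are proved in Appendix \ref{app}. For $t\le\theta<T$, we record each reachable point together with the reward earned on the way:
\[
\cR_\theta(t,m):=\big\{(s,\mu,J_{t,s}(\dbP)):\ s\in[t,\theta],\ \dbP\in\cP(t,m),\ \mu\preceq\dbP_{Y_{s-}}\big\}.
\]
We stay away from $T$ because the convention $I_T=0$ can prevent $\cN_{T-t}(t,m)$ from being closed.

\begin{lem}\label{lem-reach}
{\rm(i)} The set $\cR_\theta(t,m)$ is compact, and its projection on the first two coordinates is $\cN_{\theta-t}(t,m)$.

\noindent{\rm(ii)} If $(s,\mu,a)\in\cR_\theta(t,m)$ and $(s',\mu',a')\in\cR_\theta(s,\mu)$, then $(s',\mu',a+a')\in\cR_\theta(t,m)$.

\noindent{\rm(iii)} If $(s,\mu)\in\cN_{\theta-t}(t,m)$, then $\ell(\mu)\le\ell(m)$, with equality only if $\mu=\bar m_s$.
\end{lem}

Call a law on $\Omega$ \emph{simple} if $\tau$ takes finitely many values under it.

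\begin{lem}\label{lem-approx}
{\rm(i)} Let $\dbP^n\to\dbP$ in $\cP_2(\Omega)$, $t_n\to t$ and $s_n\to s$. Then $\dbP^n_{X_{s_n}}\to\dbP_{X_s}$ and $J_{t_n,s_n}(\dbP^n)\to J_{t,s}(\dbP)$. Moreover, $\dbP^n_{Y_r}\to\dbP_{Y_r}$ whenever $\dbP(\tau=r)=0$.

\noindent{\rm(ii)} Let $(t_n,m_n)$ and $(t_n',m_n')$ have the same limit in $\ol\bQ_0$, and let $\dbP^n\in\cP(t_n,m_n)$. Then there are simple $\dbQ^n\in\cP(t_n',m_n')$ with $\cW_2(\dbP^n,\dbQ^n)\to0$.

\noindent{\rm(iii)} Every $\dbP\in\cP(t,m)$ is a limit of simple $\dbQ^n\in\cP(t,m)$ such that $\dbQ^n_{Y_{T-}}\to\dbP_{Y_{T-}}$.
\end{lem}

\subsection{Viscosity property}

The argument here is the usual one by dynamic programming. It is not used in \S\ref{sect-comp}.

\begin{thm}\label{thm-exist}
The function $V$ is locally bounded and USC. It is a viscosity subsolution of \eqref{obstacle}, and $V_*$ is a viscosity supersolution. If $g$ is continuous, then so is $V$.
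\end{thm}

\begin{proof}
(i) \emph{Regularity.} Let $(t_n,m_n)\to(t,m)$, and let $\dbP^n\in\cP(t_n,m_n)$ be optimal. By Lemma \ref{lem-approx} (ii) and (P1), a subsequence of $\dbP^n$ converges to an element of $\cP(t,m)$. Along it, Lemma \ref{lem-approx} (i) shows that $V(t_n,m_n)$ is bounded and $\limsup V(t_n,m_n)\le V(t,m)$. Lemma \ref{lem-approx} (ii) also approximates an optimal law for $(t,m)$ by elements of $\cP(t_n,m_n)$. If $g$ is continuous, this gives $\liminf V(t_n,m_n)\ge V(t,m)$.

\smallskip\noindent
(ii) \emph{Supersolution.} Fix $(t,m)\in\bQ_0$ and $\mu\preceq m$. Let $\dbP\in\cP(t,m)$ jump to $\mu$ at time $t$ and stop no particle during $(t,T)$. Choose $(t_n,m_n)\to(t,m)$ with $V(t_n,m_n)\to V_*(t,m)$, and $\dbP^n\in\cP(t_n,m_n)$ with $\dbP^n\to\dbP$. By Lemma \ref{lem-approx} (i), the inequality (P3) for $\dbP^n$ gives in the limit
\[
V_*(t,m)\ge J_{t,s}(\dbP)+V_*(s,\dbP_{Y_s}),\qquad t<s<T.
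\]
Letting $s\downarrow t$, we get $V_*(t,m)\ge V_*(t,\mu)$. For $\mu=m$ and $\f\in\ol\cA V_*(t,m)$, we get $\f(s,\bar m_s)-\f(t,m)\le-J_{t,s}(\dbP)$ for $s$ near $t$. Hence $(\dbL\f+F)(t,m)\le0$ by \eqref{chain}.

\smallskip\noindent
(iii) \emph{Subsolution.} Suppose that $C_V(t,m)=\{m\}$, $\f\in\ul\cA V(t,m)$ and $(\dbD_I\f)_*(t,m)>0$. Let $\dbP\in\cP(t,m)$ be optimal and $m_s:=\dbP_{Y_s}$. By (P3), $m_t\in C_V(t,m)$, so $m_t=m$. With $\hat m_s$ as in \eqref{chain}, we have $m_s\preceq\hat m_s$, and $m^\lambda_s:=\lambda\hat m_s+(1-\lambda)m_s\to m$ as $s\downarrow t$, uniformly in $\lambda$. For $\lambda>0$, the nonnegative measure $(\hat m_s-m_s)(\cdot,1)$ is carried by the support of $m_s^\lambda(\cdot,1)$. Thus, for $s$ near $t$,
\[
\f(s,\hat m_s)-\f(s,m_s)=\int_0^1\!\!\int_{\dbR^d}D_I\f(s,m_s^\lambda,x)\,(\hat m_s-m_s)(dx,1)\,d\lambda\ge0 .
\]
By tangency and (P3), it follows that $\f(s,\hat m_s)-\f(t,m)\ge V(s,m_s)-V(t,m)=-J_{t,s}(\dbP)$. Hence $(\dbL\f+F)(t,m)\ge0$ by \eqref{chain}.
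\end{proof}

\subsection{Comparison}\label{sect-comp}

The following is the theorem of \cite[\S3.5]{TTZ2}, without its additional conditions on $b,\si,f,g$.

\begin{thm}\label{thm-comp}
{\rm(i)} If $u$ is an $\cN$-USC viscosity subsolution of \eqref{obstacle} and $u(T,\cdot)\le g$, then $u\le V$.

\noindent{\rm(ii)} If $v$ is an $\cN$-LSC viscosity supersolution of \eqref{obstacle} and $v(T,\cdot)\ge g$, then $v\ge V$.
\end{thm}

\begin{proof}
Since $V(T,\cdot)=g$, we only consider points $(t,m)\in\bQ_0$.

\smallskip\noindent
(i) Fix $\e>0$ and set $u_\e(s,\mu):=u(s,\mu)+\e\,(s-\ell(\mu))$.

\emph{Step 1.} We show that, for all $(t,m)\in\bQ_0$ and $\theta\in(t,T)$,
\begin{equation}\label{subopt}
u_\e(t,m)\le a+u_\e(\theta,\mu)\qquad\text{for some }(\theta,\mu,a)\in\cR_\theta(t,m).
\end{equation}
Let $(t^*,m^*,a^*)$ maximize $a+u_\e(s,\mu)$ on the compact set $\cR_\theta(t,m)$. As this set contains $(t,m,0)$, it suffices to prove that $t^*=\theta$. Suppose that $t^*<\theta$, and put
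\[
F^*:=F(t^*,m^*),\qquad \rho(s,\mu):=(s-t^*)+\big(\ell(m^*)-\ell(\mu)\big).
\]
By maximality and Lemma \ref{lem-reach} (ii),
\begin{equation}\label{max}
u(s,\mu)-u(t^*,m^*)\le-a-\e\rho(s,\mu)\qquad\text{for all }(s,\mu,a)\in\cR_\theta(t^*,m^*).
\end{equation}
Taking $s=t^*$ and $a=0$, we see from \eqref{mass} that $C_u(t^*,m^*)=\{m^*\}$.

On the compact set $\cN_{\theta-t^*}(t^*,m^*)$, Lemma \ref{lem-reach} (iii) shows that $\rho\ge s-t^*$ and that $\rho$ vanishes only at $(t^*,m^*)$. Since $F$ and $\rho$ are continuous, there is $K>0$ such that $|F-F^*|\le\frac\e4+K\rho$ on this set. Now let $(s,\mu,a)\in\cR_\theta(t^*,m^*)$ be produced by $\dbP$, with $s-t^*\le\frac{\e}{4K}$. The surviving mass is nonincreasing, so $\rho(r,\dbP_{Y_r})\le\rho(s,\mu)$ for $t^*\le r<s$. Therefore
\[
|a-(s-t^*)F^*|\le(s-t^*)\Big(\frac\e4+K\rho(s,\mu)\Big)\le\frac\e2\,\rho(s,\mu).
\]
Together with \eqref{max}, this shows that
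\[
\f(s,\mu):=-(s-t^*)F^*-\frac\e2\,\rho(s,\mu)
\]
belongs to $\ul\cA u(t^*,m^*)$. But \eqref{test} gives $-(\dbL\f+F)(t^*,m^*)=\frac\e2$ and $D_I\f\equiv\frac\e2$, contradicting the subsolution property.

\emph{Step 2.} Take $t=s_0<s_1<\cdots$ with $s_k\uparrow T$, and $\mu_0:=m$. Applying \eqref{subopt} repeatedly, we find $\dbQ^k\in\cP(s_k,\mu_k)$ and $\mu_{k+1}\preceq\dbQ^k_{Y_{s_{k+1}-}}$ such that
\[
u_\e(s_k,\mu_k)\le J_{s_k,s_{k+1}}(\dbQ^k)+u_\e(s_{k+1},\mu_{k+1}).
\]
By (P1), the laws $\dbQ^0\otimes_{s_1}\cdots\otimes_{s_n}\dbQ^n$ have a limit point $\dbP\in\cP(t,m)$. For $n\ge k$ they all give the same law to the continuous map $(X_{\cdot\wedge s_{k+1}},\tau\wedge s_{k+1})$, so $\dbP_{Y_r}=\dbQ^k_{Y_r}$ for $r\in[s_k,s_{k+1})$. Hence
\[
u_\e(t,m)\le J_{t,s_k}(\dbP)+u_\e(s_k,\mu_k),\qquad \dbP_{Y_{s_k}}\preceq\mu_k\preceq\dbP_{Y_{s_k-}}.
\]
As $\dbP(\tau=s_k)\to0$, \eqref{mass} shows that $(s_k,\mu_k)\to(T,\dbP_{Y_{T-}})$, within $\cN_{T-t}(t,m)$. Thus
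\[
u_\e(t,m)\le J_{t,T}(\dbP)+u_\e(T,\dbP_{Y_{T-}})\le V(t,m)+\e T,
\]
and we let $\e\downarrow0$.

\medskip\noindent
(ii) \emph{Step 1.} We show that the unstopped flow from any $(t,m)\in\bQ_0$ satisfies
\begin{equation}\label{superopt}
v(t,m)\ge\int_t^\theta F(r,\bar m_r)\,dr+v(\theta,\bar m_\theta),\qquad t<\theta\le T.
\end{equation}
As $v$ is $\cN$-LSC, we may assume that $\theta<T$. For $\e>0$ and $k\ge1$, put
\[
h(s):=\e(s-t)-\int_t^sF(r,\bar m_r)\,dr,\qquad \f_k(s,\mu):=h(s)-k\big(\ell(m)-\ell(\mu)\big).
\]
Let $(s_k,\mu_k)$ minimize $v-\f_k$ on the compact set $\cN_{\theta-t}(t,m)$. Then
\begin{equation}\label{pen}
v(s_k,\mu_k)-h(s_k)+k\big(\ell(m)-\ell(\mu_k)\big)\le v(t,m).
\end{equation}
On this set $v-h$ is bounded below and $\ell\le\ell(m)$, so $\ell(\mu_k)\to\ell(m)$. By Lemma \ref{lem-reach} (iii), along a subsequence $(s_k,\mu_k)$ converges to a point of the form $(s^*,\bar m_{s^*})$.

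If $s_k<\theta$, then $\f_k\in\ol\cA v(s_k,\mu_k)$ by Lemma \ref{lem-reach} (i) and (ii). The supersolution property and \eqref{test} then give
\[
\e\le F(s_k,\bar m_{s_k})-F(s_k,\mu_k).
\]
The right side tends to $0$ along the subsequence, so eventually $s_k=\theta$. We drop the nonnegative penalty in \eqref{pen} and use lower semicontinuity to get $v(\theta,\bar m_\theta)-h(\theta)\le v(t,m)$. Letting $\e\downarrow0$ proves \eqref{superopt}.

\emph{Step 2.} Let $\dbP\in\cP(t,m)$ be simple, with stopping dates among $t=s_0<\cdots<s_N=T$. On $[s_j,s_{j+1})$, its marginals follow the unstopped flow from $(s_j,\dbP_{Y_{s_j}})$. The monotonicity of $v$ and \eqref{superopt} give
\[
v(s_j,\dbP_{Y_{s_j-}})\ge v(s_j,\dbP_{Y_{s_j}})\ge J_{s_j,s_{j+1}}(\dbP)+v(s_{j+1},\dbP_{Y_{s_{j+1}-}}).
\]
Summing over $j$, we obtain $v(t,m)\ge J_{t,T}(\dbP)+v(T,\dbP_{Y_{T-}})$. Since $v$ is $\cN$-LSC, Lemma \ref{lem-approx} (i) and (iii) extend this inequality to every $\dbP\in\cP(t,m)$. As $v(T,\cdot)\ge g$, we conclude that $v(t,m)\ge V(t,m)$.
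\end{proof}

Theorems \ref{thm-exist} and \ref{thm-comp} together give the characterization of $V$.

\begin{cor}\label{cor}
If $g$ is continuous, then $V$ is the unique $\cN$-continuous viscosity solution of \eqref{obstacle} with terminal value $g$.
\end{cor}

\section{An example}\label{sect-ex}

Let $g(\mu)=\Phi(\int\psi\,d\mu)$, where $\Phi:\dbR^k\to\dbR$ is continuous and $\psi:\dbR^d\to\dbR^k$ is continuous with quadratic growth. Then $g$ is $\cW_2$-continuous, and Corollary \ref{cor} applies. This includes the mean variance criterion
\[
g(\mu)=\int_\dbR x\,\mu(dx)-\frac\lambda2\operatorname{Var}(\mu),\qquad\lambda>0.
\]
This criterion is not $\cW_1$-continuous, and it is pointed out in \cite[\S4.2]{TTZ2} that the uniqueness result there does not cover it.

\appendix
\section{Technical results}\label{app}

We use twice that a subset of $\cP_2(\bS)$ is relatively compact as soon as the set of its first marginals is relatively compact in $\cP_2(\dbR^d)$.

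\begin{proof}[Proof of Lemma \ref{lem-approx}]
(i) Realize $\dbP^n$ and $\dbP$ as the laws of variables $(X^n,\tau^n)\to(X,\tau)$ in $L^2$. Then $X^n_{s_n}\to X_s$ in $L^2$, and $\1_{\{r<\tau^n\}}\to\1_{\{r<\tau\}}$ in $L^2$ if $\dbP(\tau=r)=0$. This gives the two claims on marginals. By the first one, the family $\{\dbP^n_{Y_r}:n\ge1,\ r\in[0,T]\}$ is relatively compact, so $F(r,\dbP^n_{Y_r})$ is uniformly bounded. By the second, it converges to $F(r,\dbP_{Y_r})$ for all but countably many $r$. Dominated convergence gives the claim on $J$.

\smallskip\noindent
(ii) We drive two equations by the same Brownian motion, as in the appendix of \cite{TTZ2}. Fix $n$. On an extension of $(\Omega,\dbP^n)$, take a Brownian motion $W$ on $[0,T]$ for which \eqref{sde} holds, and an $\cF_0$-measurable pair $(X_0',I'_{0-})$ of law $m_n'$, optimally coupled with $Y_{0-}$. The event $B:=\{I'_{0-}\ne I_{0-}\}$ has probability at most $\cW_2^2(m_n,m_n')$.

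If $I'_{0-}=0$, set $\tau':=-1$. Otherwise, let $\tau'$ be the first point of the grid $\{t_n'+j(T-t_n')/n:0\le j\le n\}$ which is at least $\tau$. Then $I'_r:=\1_{\{r<\tau'\}}$ is adapted, and
\[
\Delta:=|t_n-t_n'|+|\tau-\tau'|\le\eta_n+(T+1)\1_B,\qquad\text{where}\quad\eta_n:=2|t_n-t_n'|+T/n .
\]
Let $X'$ equal $X_0'$ on $[0,t_n']$, and solve \eqref{sde} on $[t_n',T]$ with $(X',I')$ in place of $(X,I)$. As $I'$ is given, $X'$ exists by Picard iteration. The law $\dbQ^n$ of $(X',\tau')$ is simple and belongs to $\cP(t_n',m_n')$.

The processes $I$ and $I'$ differ on a set of times of length at most $\Delta$. So do the factors $I_r\1_{\{r\ge t_n\}}$ and $I'_r\1_{\{r\ge t'_n\}}$ which multiply the coefficients of the two equations. The squared distance between the laws of $(X_r,I_r)$ and $(X'_r,I'_r)$ is at most $\dbE[|X_r-X'_r|^2+|I_r-I'_r|]$. The inequalities of Doob and Gronwall therefore give
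\[
\dbE\|X-X'\|^2\le C\,\dbE\big[|X_0-X_0'|^2+(1+\|X\|^2)\Delta\big]
\le C\,\cW_2^2(m_n,m_n')+C\,\dbE\big[(1+|X_0|^2)(\eta_n+\1_B)\big].
\]
The last step uses the standard bound $\dbE[\|X\|^2\mid\cF_0]\le C(1+|X_0|^2)$. Since $m_n$ converges in $\cW_2$, the constants do not depend on $n$, and the variables $|X_0|^2$ are uniformly integrable as $n$ varies. So the right side tends to $0$, and so does $\dbE|\tau-\tau'|^2$.

\smallskip\noindent
(iii) Apply this construction to constant sequences. Then $B$ is negligible, and $I'_{T-}\ne I_{T-}$ only on the event $\{T-T/n<\tau<T\}$, whose probability tends to $0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-reach}]
(i) We always have $\dbP_{Y_s}\preceq\dbP_{Y_{s-}}$. Conversely, if $\mu\preceq\dbP_{Y_{s-}}$ and $s<T$, then $\mu$ is the law of $Y_s$ under $\dbP\otimes_s\bar\dbP^{s,\mu}$. This identifies the projection.

Now take $s_n\in[t,\theta]$, $\dbP^n\in\cP(t,m)$ and $\mu_n\preceq\dbP^n_{Y_{s_n-}}$. Along a subsequence, $s_n\to s$ and $\dbP^n\to\dbP\in\cP(t,m)$. By Lemma \ref{lem-approx} (i), $J_{t,s_n}(\dbP^n)\to J_{t,s}(\dbP)$, and the first marginals of $\mu_n$ tend to $\dbP_{X_s}$. So we may assume that $\mu_n\to\mu$, where $\mu$ has first marginal $\dbP_{X_s}$. For bounded continuous $\psi\ge0$, the function $\psi(X_r)\1_{\{r\le\tau\}}$ is bounded and USC on $[0,T]\times\Omega$. Hence
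\[
\int\psi(x)\,\mu(dx,1)\le\limsup_{n\to\infty}\dbE^{\dbP^n}\big[\psi(X_{s_n})\1_{\{s_n\le\tau\}}\big]\le\dbE^\dbP\big[\psi(X_s)\1_{\{s\le\tau\}}\big].
\]
Thus $\mu\preceq\dbP_{Y_{s-}}$, which proves compactness.

\smallskip\noindent
(ii) If $\dbP$ and $\dbQ$ produce the first two triples, then $\dbP\otimes_s\dbQ$ produces the third. When $s'=s$, this uses the transitivity of $\preceq$.

\smallskip\noindent
(iii) If $\mu\preceq\dbP_{Y_{s-}}$ with $\dbP\in\cP(t,m)$, then $\ell(\mu)\le\dbP(\tau\ge s)\le\dbP(\tau\ge t)=\ell(m)$. In case of equality, $\mu=\dbP_{Y_{s-}}$ by \eqref{mass}, and no particle stops during $[t,s)$. Uniqueness in law for the unstopped equation on $[t,s]$ then gives $\mu=\bar m_s$.
\end{proof}

\end{document}
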